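\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\HH}{{\mathbb H}^3}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\La}{\Lambda}
\newcommand{\G}{\Gamma}
\newcommand{\Th}{\Theta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Subdivision rules for Kleinian groups]{Finite subdivision rules and
Bowen--Series maps for Kleinian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if the limit set of a torsion-free convex cocompact Kleinian
group $G$ is the sphere or a Sierpi\'nski carpet, then it carries nested tilings
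by Jordan domains with finitely many types up to $G$. In particular, the sphere
at infinity of every closed hyperbolic $3$-manifold is subdivided by a finite
subdivision rule. The tiles form a Markov partition for an expanding piecewise
M\"obius map that is orbit equivalent to $G$ almost everywhere.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A classical way to study a group acting conformally on a sphere is to trade it
for a single expanding map with a Markov partition. For surface groups, Bowen
and Series \cite{BS} obtained the following.

\begin{theorem}\label{thm:BS}
Let $G$ be a torsion-free cocompact Fuchsian group. There are a partition of the
circle into finitely many intervals and a map $A$, equal to an element of $G$ on
each of them, such that $A$ maps each interval onto a union of intervals, an
iterate of $A$ is expanding, and, up to countably many exceptions, two points
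lie in the same $G$-orbit if and only if their forward $A$-orbits meet.
\end{theorem}

One dimension higher, the pieces have to be cut out by curves instead of points,
and these curves must reproduce themselves under the dynamics. The same
difficulty lies behind a second problem. Cannon and Swenson \cite{CS} attach to
a hyperbolic group with $2$-sphere boundary a sequence of finite covers that
obeys a finite recursion. This is a main motivation for the theory of finite
subdivision rules \cite{CFP1}. But the members of these covers overlap and may
be wild, whereas a finite subdivision rule produces tilings.

So one may ask whether the sphere at infinity of every closed hyperbolic
$3$-manifold carries a finite subdivision rule, and whether
Theorem~\ref{thm:BS} holds there. To our knowledge both questions have remained
open. Rocha \cite{Ro} constructed Markov maps for Kleinian groups with a special
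(even-cornered) fundamental polyhedron. Rushton found subdivision rules for
certain polyhedral manifolds, including the right-angled ones \cite{Ru1}. He
also attached to every hyperbolic group a rule that subdivides the $3$-sphere
rather than the boundary \cite{Ru2}. The general symbolic codings of the
boundary \cite{CP} do not give tilings by discs.

For postcritically finite rational maps more is known. High iterates have
invariant Jordan curves, and hence subdivision rules, when the Julia set is the
sphere \cite{BM,CFP2}. Gao, Ha\"{\i}ssinsky, Meyer and Zeng \cite{GHMZ} extended
this to Sierpi\'nski carpets by collapsing the Fatou components; see \cite{CGZ}
for later developments. We prove analogous results for Kleinian groups and answer
both questions.

A \emph{hole} of a Kleinian group is a component of the complement of its limit
set $\La$. Given graphs $\G_0\subset\G_1\subset\dots\subset\La$, an
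\emph{$n$-tile} is the closure of a face of $\G_n$ that is not a hole. An
\emph{equivalence} from an $n$-tile $X$ to an $m$-tile $Y$ is an element $g$ of
the group such that $gX=Y$ and, for all $k\ge0$, $g$ maps $X\cap\G_{n+k}$ with
its vertices to $Y\cap\G_{m+k}$ with its vertices. Equivalent tiles are said to
have the same \emph{type}.

\begin{theorem}\label{thm:main}
Let $G$ be a torsion-free convex cocompact Kleinian group whose limit set $\La$
is the sphere or a Sierpi\'nski carpet. Then there are finite connected graphs
$\G_0\subset\G_1\subset\dots\subset\La$, with increasing vertex sets and
valences at most $3$, such that:
\begin{enumerate}
\item every face is a Jordan domain with at least three vertices;
\item the largest diameter of an $n$-tile tends to $0$ exponentially;
\item the tiles of all levels have only finitely many types.
\end{enumerate}
If $\La=S^2$, then these tilings are the successive subdivisions of the first
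one by a finite subdivision rule.
\end{theorem}

\begin{theorem}\label{thm:map}
The graphs in Theorem~\ref{thm:main} can be chosen so that there are a level $m$
and elements $g_X\in G$, one for each $m$-tile $X$, for which the map $A$ equal
to $g_X$ on the interior of $X$ has the following properties.
\begin{enumerate}
\item Each $g_X(X)$ is a union of $m$-tiles and closures of holes.
\item There is $c'>0$ such that $|(A^i)'|\ge c'2^i$ wherever $A^i$ is defined.
\item There is a $G$-invariant set $\La_0\subset\La$ of full measure, disjoint
from all the graphs, such that $\xi,\eta\in\La_0$ lie in the same $G$-orbit if
and only if $A^i(\xi)=A^j(\eta)$ for some $i,j\ge0$.
\end{enumerate}
\end{theorem}

The measure in (3) is Hausdorff measure in the dimension of $\La$; it is area
when $G$ is cocompact.

\begin{remark}
By Selberg's lemma, Theorem~\ref{thm:main} also holds for groups with torsion.
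We do not treat cusps or other limit sets, and the exceptional set in
Theorem~\ref{thm:map} is null rather than countable. A proof of Cannon's
conjecture was recently announced in \cite{OAI}. We do not use it. Granting it,
both theorems apply to every torsion-free hyperbolic group with $2$-sphere
boundary.
\end{remark}

\subsection{Outline}
There is no map with which to pull back a graph. We use instead large
quasiconvex finite subsets of $G$, called fronts (Section~\ref{sec:fronts}). To
each front we attach a graph in $\La$ by a local rule
(Section~\ref{sec:graphs}). As in \cite{GHMZ}, curves in a carpet are found by
collapsing holes and lifting from the quotient sphere. Here only the holes that
are small at the scale of the front are collapsed.

In Section~\ref{sec:nested} we reroute the graph of a front inside the graph of
a much larger one, repeat, and pass to the limit. This device goes back to
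Farrell and Jones \cite{FJ}, and is used in \cite{BM,GHMZ,Re}. Finiteness of
types then follows from a version of Cannon's cone lemma \cite{Ca}. For orbit
equivalence, tilings started from different base points must eventually coincide
near almost every point. In Section~\ref{sec:map} we force this by the choice of
the generating set.

\subsection{Notation}
The distance in $\HH$ is $d$, and $[p,q]$ is the geodesic joining two points of
$\HH\cup S^2$. A \emph{face} of a graph in $S^2$ is a component of its
complement. Edges are closed. Derivatives, and diameters when no metric is
named, refer to the spherical metric.

\section{Kleinian groups, carpets and subdivision rules}

\subsection{Convex cocompact groups}\label{sec:groups}
Throughout, $G$ is a discrete group of isometries of $\HH$ as in
Theorem~\ref{thm:main}. Fix a point $o$ in the convex hull of $\La$, and
identify $g\in G$ with $go$. Put $|g|=d(o,go)$ and $\BB_r=\{g\in G:|g|\le r\}$.
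Thus $B\BB_r$ is the $r$-neighborhood in $G$ of a set $B\subset G$. Fix $c\ge1$
such that every point of the convex hull is within distance $c$ of $G$.

Every nontrivial element of $G$ translates along an axis and has exactly two
fixed points on $S^2$. Hence
\begin{equation}\label{eq:rigid}
\text{only $1\in G$ preserves a finite set of at least three points of $S^2$.}
\end{equation}

For $p\in\HH$ let $\sigma_p(\xi,\eta)$ be the angle at $p$ between
$\xi,\eta\in S^2$, and let $\rho_p$ be the density of this metric. We take
$\sigma_o$ as the spherical metric. If $d(p,q)=t$ and $\alpha$ is the angle at
$p$ between $q$ and $\xi$, then
\begin{equation}\label{eq:poisson}
\frac{\rho_p(\xi)}{\rho_q(\xi)}=e^{-t}+2\sinh t\,\sin^2\frac\alpha2 .
\end{equation}
This ratio is at most $e^t$, and at most $e^{-t}+e^t\alpha^2/4$.

We use three standard facts of hyperbolic geometry \cite{BH}. Each side of a
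geodesic quadrilateral is within distance $2$ of the other three. If the angle
at $p$ between $q$ and $q'$ is at least $\theta>0$, then $[q,q']$ passes within
a distance of $p$ that depends only on $\theta$. Finally, a quasigeodesic is at
bounded Hausdorff distance from the geodesic with the same ends (the Morse
lemma).

A point $\xi\in\La$ is a \emph{Myrberg point} if for all distinct
$\alpha,\beta\in\La$ there are $u_j\in G$ with $u_jo\to\alpha$ and
$u_j\xi\to\beta$. These points form a $G$-invariant set $\La_0$. For a convex
cocompact group it has full Patterson--Sullivan measure \cite{Tu}, and this
measure is a multiple of Hausdorff measure on $\La$ \cite{Su}.

\subsection{Sierpi\'nski carpet limit sets}
The holes of a carpet are Jordan domains with disjoint closures, and only
finitely many have diameter larger than a given positive number \cite{Wh}. By
Moore's theorem \cite{Mo}, if the closure of each hole in some family is
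collapsed to a point, then the quotient of $S^2$ is again a sphere.

Finitely many Jordan curves are \emph{in general position} if any two meet in
finitely many points, cross at each of them, and no three have a common point.
The next lemma is a variant of the construction of clean neighborhoods in
\cite[Section~5]{GHMZ}.

\begin{lemma}\label{lem:clean}
Let $V,U$ be round open discs with $\overline V\subset U$. Let $\mathcal H$ be a
family of holes, none of whose closures meets both $\overline V$ and
$S^2\setminus U$. Let $\mathcal E$ be a finite family of Jordan curves in
general position that avoid these closures. Then there is a Jordan domain $D$
with $\overline V\subset D$ and $\overline D\subset U$, such that $\partial D$
avoids these closures and $\mathcal E\cup\{\partial D\}$ is in general position.
\end{lemma}

\begin{proof}
Let $\pi\colon S^2\to S^2$ collapse the closures of the holes in $\mathcal H$.
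It is injective on the union $E$ of the curves in $\mathcal E$. By the
Schoenflies theorem we may assume that the finite graph $\pi(E)$ is polygonal.
The continua $\pi(\overline V)$ and $\pi(S^2\setminus U)$ are disjoint, so a
polygonal Jordan curve $\gamma$ separates them. After a generic small rotation,
$\gamma$ still separates them, misses the countably many collapsed points and
the vertices of $\pi(E)$, and is transverse to $\pi(E)$.

Then $\pi^{-1}(\gamma)$ is a Jordan curve. Since $\pi$ has connected fibers, the
two sides of this curve are the preimages of the two sides of $\gamma$, and the
same holds for the curves in $\mathcal E$. So crossings lift to crossings. Take
for $D$ the side that contains $\overline V$.
\end{proof}

\subsection{Finite subdivision rules}
Following \cite{CFP1}, a \emph{finite subdivision rule} consists of a finite
$2$-complex $S$, a subdivision $S'$ of $S$, and a cellular map $S'\to S$ that is
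a homeomorphism on each open cell. The complex $S$ is the union of its closed
$2$-cells, each of which is the image of a polygon with at least three sides
under a map that is a homeomorphism on each open cell. If a complex maps
cellularly to $S$, homeomorphically on each open cell, then pulling back $S'$
subdivides it. The subdivided complex maps to $S$ again, so the process can be
repeated.

\section{Fronts and their metrics}\label{sec:fronts}

All constants in this section and the next depend only on $G$ and $o$. Put
$K=2+7c$. A nonempty finite set $B\subset G$ is \emph{$K$-convex} if every
geodesic between two of its points lies within distance $K$ of $B$. A constant
$t_0\ge K+c$ will be fixed in Lemma~\ref{lem:labels}.

\begin{definition}
A \emph{front} is a set $B$ with $E\BB_t\subset B\subset E\BB_{t+5c}$ for some
$K$-convex set $E$ and some $t\ge t_0$. The \emph{pattern} of radius $r$ of $B$
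at $x$ is the set $x^{-1}B\cap\BB_r$.
\end{definition}

\begin{lemma}\label{lem:convex}
A front $B$ is $K$-convex. If $y,y'\in B$ and $p\in[y,y']$ is at distance at
least $j$ from both ends, then $B$ contains every point of $G$ within distance
$\min(t_0,j)-K-2$ of $p$.
\end{lemma}

\begin{proof}
Choose $z,z'\in E$ within $t+5c$ of $y,y'$. Any $p\in[y,y']$ is within $2$ of a
point $p'\in[y,z]\cup[z,z']\cup[z',y']$.

If $p'\in[z,z']$, then $d(p',E)\le K$. A point of $G$ within $c$ of $p'$ then
lies in $E\BB_t\subset B$, and $d(p,E)\le K+2$.

Otherwise we may assume $p'\in[y,z]$. Move $p'$ towards $z$ by $6c$, stopping at
$z$ if it is reached. A point of $G$ within $c$ of the result lies in $E\BB_t$,
so $d(p,B)\le K$. If $d(p,y)\ge j$, then $d(p,E)\le t+5c-j+4\le t-j+K+2$.

Both assertions follow.
\end{proof}

For a front $B$ put $\rho_B=\max_{x\in B}\rho_x$. Let $d_B$ be the length metric
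on $S^2$ with this density, and $D_B(\xi,s)$ its closed balls. Note that
$d_B\ge\sigma_x$ for all $x\in B$, and that $d_B$ increases with $B$. We say
that $x\in B$ is \emph{closest} to $\xi$ if $\rho_x(\xi)=\rho_B(\xi)$.

\begin{lemma}\label{lem:closest}
There are $\theta\in(0,1)$ and $R>0$ with the following property. Let $B$ be a
front, $x\in B$ and $\xi\in S^2$. Assume that $\rho_y(\xi)\le\rho_x(\xi)$ for
all $y\in B\cap x\BB_R$. Then $x$ is closest to $\xi$, and:
\begin{enumerate}
\item if $b\in B$ and $d(x,b)>R$, then the angle at $x$ between $b$ and $\xi$ is
at least $2\theta$;
\item if $\sigma_x(\xi,\eta)\le\theta$, then every point of $B$ closest to
$\eta$ lies in $x\BB_R$, and so
$\rho_x(\eta)\le\rho_B(\eta)\le e^R\rho_x(\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t=K+2$ and $\theta=e^{-t}/2$. Choose $R\ge t+K$ with
$2\sinh R\,\sin^2(\theta/2)>1$.

Suppose that (1) fails, and let $p\in[x,b]$ be at distance $t$ from $x$. By
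\eqref{eq:poisson}, $\rho_p(\xi)>e^{t-1}\rho_x(\xi)$. There is $y\in B$ within
$K$ of $p$. Then $y\in x\BB_R$ and $\rho_y(\xi)>\rho_x(\xi)$, a contradiction.

If $\sigma_x(\xi,\eta)\le\theta$ and $b$ is as in (1), then the angle at $x$
between $b$ and $\eta$ is at least $\theta$. So $\rho_b(\eta)<\rho_x(\eta)$ by
\eqref{eq:poisson}. This gives (2), and for $\eta=\xi$ it shows that $x$ is
closest to $\xi$.
\end{proof}

Two fronts $B,\widehat B$ \emph{agree to order $r$ at $\xi$} if they have the
same pattern of radius $r$ at a point $x\in B$ closest to $\xi$. For $r\ge R$,
the lemma shows that $x$ is closest to $\xi$ in $\widehat B$ as well. Applying
(2) along a path, in steps of $d_B$-length $\theta$, we obtain the following.
\begin{equation}\label{eq:spread}
\parbox{0.85\textwidth}{Given $s$ and $r$, there is $r'$ such that fronts that
agree to order $r'$ at $\xi$ have the same density on $D_B(\xi,s)$ and agree to
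order $r$ at every point of this ball.}
\end{equation}

\begin{lemma}[Shrinking]\label{lem:shrink}
There are $\kappa\in(0,\theta)$, $C$ and $N_1$ with the following property. Let
$B,B'$ be fronts with $B\BB_N\subset B'$, where $N\ge N_1$. If $\xi\in\La$ and
$d_{B'}(\xi,\eta)\le\kappa$, then
\[
\rho_B(\eta)\le Ce^{-N}\rho_{B'}(\eta)
\quad\text{and}\quad
d_B(\xi,\eta)\le Ce^{-N}d_{B'}(\xi,\eta).
\]
\end{lemma}

\begin{proof}
Let $x\in B$ be closest to $\xi$, and let $p\in[x,\xi]$ be at distance $t=N-c$
from $x$. Choose $N_1$ so that $e^{-t}\le\theta$. There is $z\in G$ within $c$
of $p$, and $z\in B'$. On the disc
$\Delta=\{\eta:\sigma_x(\xi,\eta)\le e^{-t}\}$, formula \eqref{eq:poisson} gives
\[
\rho_x\le2e^{-t}\rho_p\le2e^{c-t}\rho_{B'} .
\]
So a path from $\xi$ that leaves $\Delta$ has $d_{B'}$-length at least
$e^{-c}/2$. Take $\kappa<\min(\theta,e^{-c}/2)$. Then a shortest path from $\xi$
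to $\eta$ stays in $\Delta$, where $\rho_B\le e^R\rho_x$. The claim follows with
$C=2e^{R+2c}$.
\end{proof}

The last lemma will allow us to order nearby points of a front without reference
to a base point.

\begin{lemma}\label{lem:labels}
The constant $t_0$ and a radius $r_1$ can be chosen so that the following holds.
If $x$ is a point of a front $B$ closest to some $\xi\in\La$, and
$0<d(x,y)\le2R$, then $B$ has different patterns of radius $r_1$ at $x$ and at
$y$.
\end{lemma}

\begin{proof}
Take a point of $G$ within $c$ of the point of $[x,\xi]$ at distance $c+1$ from
$x$. Its density at $\xi$ exceeds that of $x$, so it is not in $B$. Thus
$x\BB_{2c+1}\not\subset B$.

Write $y=xh$, and suppose that the patterns are equal. Then $xg\in B$ if and
only if $xhg\in B$, whenever $|g|\le r_1$. Hence $xh^{j}\in B$ for
$|j|\le r_1/2R$. There are finitely many possibilities for $h$, and each
translates along an axis. So the segments $[xh^{-j},xh^j]$ pass within a fixed
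distance of $x$, while their ends recede uniformly as $j\to\infty$. If $t_0$ and
$r_1$ are large, Lemma~\ref{lem:convex} gives $x\BB_{2c+1}\subset B$, a
contradiction.
\end{proof}

\section{Graphs attached to fronts}\label{sec:graphs}

An assignment of a set $\Th(B)\subset S^2$ to each front is \emph{local} if
$\Th(gB)=g\Th(B)$ for $g\in G$, and if for every $s$ there is $r$ such that
$\Th(B)$ and $\Th(\widehat B)$ coincide in $D_B(\xi,s)$ whenever $B$ and
$\widehat B$ agree to order $r$ at $\xi$. Put
\[
a=\kappa e^{-R}/10,\qquad \ep=ae^{-R}/6 .
\]

\begin{proposition}\label{prop:graph}
There is a local assignment $B\mapsto\Th(B)$ with the following properties. The
set $\Th(B)$ is a finite connected trivalent graph without loops, contained in
$\La$. Its faces are Jordan domains. Each is either a hole of $d_B$-diameter at
least $\ep$ (a \emph{hole face}), or is not a hole and has $d_B$-diameter at
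most $a$ (a \emph{small face}). The closures of the small faces cover $\La$.
\end{proposition}

\begin{proof}
Call a hole \emph{large} if its $d_B$-diameter is at least $\ep$, and
\emph{small} otherwise. Only finitely many holes are large.

\smallskip\noindent
\emph{Sites.} Fix a finite cover of $S^2$ by open discs $V_i$ of spherical
radius $\ep$, and let $U_i$ be the concentric disc of radius $3\ep$. A
\emph{site} of $B$ is a pair $(x,i)$ such that $x\in B$ is closest to some point
of $\La\cap xV_i$. By Lemma~\ref{lem:closest}, this depends only on $i$ and the
pattern of radius $R$ at $x$. The same lemma shows that the disc $xU_i$ of a
site has $d_B$-diameter at most $6\ep e^R=a$, and that $d(x,y)\le2R$ if the
closed discs of the sites $(x,i)$ and $(y,j)$ meet.

Label the site $(x,i)$ by $i$ and the pattern of radius $r_1$ at $x$. There are
finitely many possible labels, and we order them once and for all. By
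Lemma~\ref{lem:labels}, distinct sites with the same label have disjoint closed
discs.

\smallskip\noindent
\emph{Domains.} Going through the labels in order, we choose for each site a
Jordan domain $D$ with $x\overline V_i\subset D$ and $\overline D\subset xU_i$.
We require that $\partial D$ avoid the closures of the small holes, and be in
general position with the curves chosen earlier and the boundaries of the large
holes. A small hole has $\sigma_x$-diameter less than $\ep$, so
Lemma~\ref{lem:clean} provides such a domain.

The conditions on $x^{-1}D$ involve only $i$ and the images under $x^{-1}$ of
the small holes, large holes and earlier curves that meet $x\overline U_i$. We
fix one solution for each such set of data. By \eqref{eq:spread} and induction
on the label, $x^{-1}D$ is determined by $i$ and a pattern of bounded radius at
$x$.

List these domains in the order of their labels, followed by the large holes, as
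$D_1,\dots,D_k$. They cover $S^2$. Indeed, the site domains cover $\La$, and a
small hole lies in any site domain that meets its boundary.

\smallskip\noindent
\emph{The graph.} Color each point by the last domain that contains it, and put
\[
\Th^\circ=\bigcup_j\Bigl(\partial D_j\setminus\bigcup_{l>j}D_l\Bigr).
\]
This set lies in $\La$. By general position it is a finite graph, locally an arc
or a tripod. The color is constant on each face and differs on the two sides of
each edge, so no edge is a bridge. Each face is a large hole or lies in the site
domain $D$ whose color it has.

For a face $f\subset D$ of the second kind, let $\hat f$ be the union of $f$ and
the components of $S^2\setminus f$ contained in $D$. This is a simply connected
domain in $D$. Two site domains that meet lie in a common round disc, so any two
of the sets $\hat f$ are nested or disjoint. Let $\Th(B)$ be the complement of
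the union of all the $\hat f$ and all the large holes. It is a union of
components of $\Th^\circ$, and its faces are simply connected, so it is
connected. It has valences at most $3$ and no bridge, hence no cut point. Thus
its faces are Jordan domains.

The faces that are not large holes have $d_B$-diameter at most $a$. They are not
small holes, because the graph avoids the closures of those. Distinct holes have
disjoint closures, so every edge bounds a small face, and the closures of the
small faces cover $\La$. The graph is not a circle: otherwise $\La$ would have
$\sigma_x$-diameter at most $2a$ for $x\in B$, although $x$ lies in its convex
hull. We take the trivalent points as vertices. There is no loop, since the
third edge at its vertex would be a bridge.

Finally, $\Th(B)\cap D_B(\xi,s)$ is determined by the site domains and large
holes that meet $D_B(\xi,s+2a)$. So the assignment is local.
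\end{proof}

There are only finitely many patterns of a given radius. Together with locality
and \eqref{eq:spread}, this has the following consequence.
\begin{equation}\label{eq:finite}
\parbox{0.85\textwidth}{For every $s$ there are finitely many model fronts such
that each ball $D_B(\xi,s)$, with its density and its part of $\Th(B)$, is
carried by an element of $G$ onto a ball of one of the models.}
\end{equation}
In particular there is $\delta>0$ such that, for every front $B$, distinct
vertices and disjoint edges of $\Th(B)$ are at $d_B$-distance at least $\delta$.
Put $\tau=\min(\delta/10,a)$.

\section{Nested graphs}\label{sec:nested}

Let $N$ be large, and let $F\subset G$ be any set with
\begin{equation}\label{eq:F}
\BB_N\subset F\subset\BB_{N+5c} .
\end{equation}
Then $F$ is a front, and so is $BF$ for every front $B$. Put $\mu=Ce^{-N}$,
which we assume to be at most $1/2$. By Lemma~\ref{lem:shrink}, the small faces
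of $\Th(BF)$ have $d_B$-diameter at most $\mu$. It is essential that $\delta$
and $\tau$ do not depend on $N$.

\begin{proposition}\label{prop:route}
If $N$ is large enough, then for each front $B$ there is an embedding
$\vp_B\colon\Th(B)\to\Th(BF)$, sending vertices to vertices, with the following
properties.
\begin{enumerate}
\item Each edge $e$ is mapped onto a path of at least two edges, which lies in
the $\tau$-neighborhood of $e$ for $d_B$.
\item Each hole face of $\Th(B)$ is a hole face of $\Th(BF)$, and $\vp_B$ maps
its boundary onto itself.
\item The path $\vp_B(e)$ is chosen equivariantly. It depends only on $\rho_B$,
$\Th(B)$ and $\Th(BF)$ within $d_B$-distance $1$ of $e$.
\end{enumerate}
\end{proposition}

\begin{proof}
Distances refer to $d_B$. Call the boundary of a hole face of $\Th(B)$ a
\emph{rim}. If $\mu<\ep$, a hole face of $\Th(B)$ cannot lie in a small face of
$\Th(BF)$. Since $\Th(BF)\subset\La$, it is then a face of $\Th(BF)$.

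By \eqref{eq:finite} there is $\tau'\le\tau/2$, independent of $B$, with the
following property: if $v$ is a vertex on a rim, then each point of this rim
within $2\tau'$ of $v$ is joined to $v$ by an arc of the rim of diameter less
than $\tau$. For a vertex $v$ of $\Th(B)$, let $S_v$ be the union of the three
initial arcs of the edges at $v$, each stopped when it first reaches distance
$\tau'$ from $v$. For an edge $e$, let $e^*$ be the closed middle arc that
remains. By \eqref{eq:finite} again, we can take $N$ so large, independently of
$B$, that $\mu<\min(\tau',\ep)$ and that any two disjoint sets among the $S_v$,
the $e^*$ and the rims are more than $2\mu$ apart.

For a continuum $E\subset\La$, let $[E]$ be the union of the boundaries of the
small faces of $\Th(BF)$ whose closures meet $E$. These closures cover $E$, so
$[E]$ is a connected subgraph of $\Th(BF)$ within distance $\mu$ of $E$. If $E$
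meets $E'$, then $[E]$ meets $[E']$. Hence the graphs $[S_v]$ are pairwise
disjoint, so are the graphs $[e^*]$, and $[e^*]$ meets $[S_v]$ exactly when $v$
is an end of $e$.

For each edge $e$ that is not on a rim, with ends $v$ and $v'$, choose a simple
edge path $P_e\subset[e^*]$ from $[S_v]$ to $[S_{v'}]$ that meets these graphs
only at its ends. It is disjoint from the rims.

Suppose that $v$ is not on a rim. Then three such paths end at three distinct
vertices of $[S_v]$. Choose a minimal subtree of $[S_v]$ containing these
vertices. Together with the three paths it forms a tripod, disjoint from the
rims. Let $\vp_B(v)$ be its center, and extend each path to $\vp_B(v)$ along the
tripod.

Suppose that $v$ is on a rim. Since rims are disjoint, exactly one edge $e$ at
$v$ is not on a rim. The graph $[S_v]$ contains $v$ and meets no other rim.
Extend $P_e$ by a simple path in $[S_v]$ until it first hits the rim, and call
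the endpoint $\vp_B(v)$. It is joined to $v$ by an arc of the rim of diameter
less than $\tau$. These arcs are pairwise disjoint, so the points $\vp_B(v)$
have the same cyclic order on the rim as the vertices $v$. Map each edge of the
rim to the corresponding arc between them.

This defines an embedding. The image of an edge lies in its $\tau$-neighborhood,
and its ends are at distance at least $\delta-2\tau>\mu$. So it contains at
least two edges.

Each choice was made from data that include one or two of the sets $S_v$. By
\eqref{eq:rigid}, such data have trivial stabilizer in $G$. We make one choice
for each $G$-orbit of data and transport it by $G$. This gives (3).
\end{proof}

Fix $N$ and $F$ for which the proposition holds. Write $\Th_n=\Th(F^n)$,
$\vp_n=\vp_{F^n}$ and $d_n=d_{F^n}$ for $n\ge1$. Parametrize every edge by
$[0,1]$. We may assume that if $\vp_n(e)$ has $k$ edges, then $\vp_n$ maps the
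$k$ equal subintervals of $e$ affinely onto them.

\begin{proposition}\label{prop:limit}
As $k\to\infty$, the maps $\vp_{n+k}\circ\dots\circ\vp_n$ converge uniformly to
an embedding $\Phi_n\colon\Th_n\to\La$. It maps each edge into its
$2\tau$-neighborhood for $d_n$. The graphs $\G_n=\Phi_n(\Th_n)$ increase with
$n$. For all $n$ from some $n_*$ on, each face of $\G_n$ is a hole or has
$d_n$-diameter at most $\kappa$.
\end{proposition}

\begin{proof}
We claim that $\vp_{n+k}\circ\dots\circ\vp_n(e)$ lies within $d_n$-distance
$2\tau$ of the edge $e$. We use induction on $k$, for all $n$ at once. By the
inductive hypothesis, each point of this set is within $d_{n+1}$-distance
$2\tau$ of $\vp_n(e)$. By Lemma~\ref{lem:shrink} it is within $d_n$-distance
$\tau$ of $\vp_n(e)$, and the claim follows.

So all later images of a point of $\Th_l$ lie within $d_l$-distance
$a+2\tau\le\kappa$ of it. Iterating Lemma~\ref{lem:shrink}, they lie within
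$d_1$-distance $2^{1-l}\kappa$ of it. This gives uniform convergence.

At each step every edge is cut into at least two equal pieces. So two distinct
points of $\Th_n$ are eventually sent into disjoint edges of some $\Th_l$. These
edges are at $d_l$-distance at least $\delta>4\tau$, so $\Phi_n$ is injective.
Since $\Phi_n=\Phi_{n+1}\circ\vp_n$, the graphs increase, and so do their sets
of trivalent vertices. Moreover, $\Phi_n$ maps each rim into itself, hence onto
itself.

Let $f$ be a small face of $\Th_n$, let $\xi\in\partial f$, and let $x\in F^n$
be closest to $\xi$. Both $f$ and $\Phi_n(\partial f)$ lie in the closed disc
$\Delta_f$ of $\sigma_x$-radius $3a$ about $\xi$. Its $d_n$-diameter is at most
$6ae^R<\kappa$. Let $\tilde f\subset\Delta_f$ be the Jordan domain bounded by
$\Phi_n(\partial f)$. Extend $\Phi_n$ to a map $\Psi\colon S^2\to S^2$ that
sends each small face $f$ homeomorphically onto $\tilde f$, and each hole face
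homeomorphically onto itself.

If $\La=S^2$, then $\Psi$ moves points by less than $\kappa<\pi$, so it is
homotopic to the identity. If $\La$ is a carpet, fix a point in a hole. For
large $n$ it lies in no $\Delta_f$, since these discs meet $\La$ and shrink.
Then $\Psi$ has degree $\pm1$, as one sees near this point. In both cases $\Psi$
is onto. So each face of $\G_n$ meets some $\tilde f$ or some hole face, and is
then contained in it.
\end{proof}

From now on $n\ge n_*$. We take as \emph{vertices} of $\G_n$ the trivalent
points of $\G_{n+1}$ that lie on $\G_n$. The faces of $\G_n$ are Jordan domains,
as $\G_n$ is homeomorphic to $\Th_n$, and each has at least three vertices by
Proposition~\ref{prop:route}(1). The $n$-tiles cover $\La$. By
Lemma~\ref{lem:shrink}, their diameters are at most $2^{2-n}\kappa$.

It remains to count types. Let $|g|_F$ be the least $k$ with $g\in F^k$. A chain
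$u_0,\dots,u_k$ with $u_{i-1}^{-1}u_i\in F$ is \emph{optimal} if
$k=|u_0^{-1}u_k|_F$. Since $F$ contains a symmetric generating set, $|g|_F$ is
comparable to $|g|$, and optimal chains are uniform quasigeodesics. By the Morse
lemma there is $M_F$ such that each of them is within Hausdorff distance $M_F$
of $[u_0,u_k]$.

\begin{lemma}\label{lem:cone}
For every $s$ there is $r$ such that if two fronts $B,\widehat B$ agree to order
$r$ at $\xi\in\La$, then $BF^k$ and $\widehat BF^k$ agree to order $s$ at $\xi$
for all $k\ge0$.
\end{lemma}

\begin{proof}
Take $r\ge R$. Let $x$ be the point closest to $\xi$ at which the patterns
agree, and let $x_k\in BF^k$ be closest to $\xi$. Apply
Lemma~\ref{lem:closest}(1) to $x_k$ and the point $x\in BF^k$. It shows that
$x_k$ is within a fixed distance $c_1$ of the ray $[x,\xi]$. Let
$y\in x_k\BB_s$, and choose $p\in[x,\xi]$ within $s+c_1$ of $y$.

Let $b\in B\cup\widehat B$ with $d(x,b)>r$. By Lemma~\ref{lem:closest}(1), the
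segment $[b,p]$ passes within a fixed distance $c_2$ of $x$. So an optimal chain
from $b$ to $y$ contains a point $u$ with $d(u,x)\le s+c_1+c_2+M_F$. If $r$ is
large in terms of this bound, then $|x^{-1}u|_F\le|b^{-1}u|_F$, and hence
$|x^{-1}y|_F\le|b^{-1}y|_F$.

Therefore $y\in BF^k$ if and only if $y\in(B\cap x\BB_r)F^k$, and likewise for
$\widehat B$. The two conditions are the same.
\end{proof}

\begin{proposition}\label{prop:types}
There is $r_*$ with the following property. Let $n,m\ge n_*$ and $g\in G$, and
suppose that $F^n$ and $g^{-1}F^m$ agree to order $r_*$ at $\xi\in\La$. Then $g$
is an equivalence from each $n$-tile containing $\xi$ to an $m$-tile.
\end{proposition}

\begin{proof}
Put $B=F^n$ and $\widehat B=g^{-1}F^m$. By \eqref{eq:spread} and
Lemma~\ref{lem:cone}, if $r_*$ is large, then for all $k$ the fronts $BF^k$ and
$\widehat BF^k$ agree to any prescribed order at every point of
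$\La\cap D_B(\xi,5)$. Hence their graphs coincide in $D_B(\xi,5)$. By
Proposition~\ref{prop:route}(3), the edges that meet $D_B(\xi,3)$ are rerouted
in the same way for both.

The successive images of an edge of $\Th(BF^k)$ stay within $d_B$-distance
$2\tau$ of it, and its limit image is their Hausdorff limit. So $\G_{n+k}$ and
$g^{-1}\G_{m+k}$ coincide in $D_B(\xi,2)$ for all $k$, and have the same
vertices in $D_B(\xi,1)$. The tiles in question lie in $D_B(\xi,\kappa)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the graphs $\G_n$ with $n\ge n_*$. Statements (1) and (2) have been
proved. For each pattern of radius $r_*$ that occurs in some $F^m$ with
$m\ge n_*$, fix one occurrence $(m,y)$. Let $X$ be an $n$-tile, let
$\xi\in\partial X$, and let $x\in F^n$ be closest to $\xi$. If $(m,y)$ is the
chosen occurrence of the pattern of $F^n$ at $x$, then by
Proposition~\ref{prop:types} the element $yx^{-1}$ is an equivalence from $X$ to
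an $m$-tile. Only finitely many levels $m$ arise, which proves (3). We also see
that
\begin{equation}\label{eq:list}
\text{the sets $x^{-1}X$, with their vertices, form a finite list.}
\end{equation}

Now let $\La=S^2$. Define equivalences between edges in the same way as between
tiles, and call two vertices equivalent if they are in the same $G$-orbit. An
equivalence between two cells restricts to equivalences between their boundary
cells, and between the cells of their subdivisions. By \eqref{eq:rigid}, there
is at most one equivalence between two tiles or two edges.

Take the disjoint union of the cell complexes of all levels, and identify cells
by all equivalences. The result is a finite complex $S$ with one open cell for
each type. Equivalences respect the subdivision of a cell by the next level, so
$S$ inherits a subdivision $S'$. Each cell of $S'$ is represented by a cell of
that next level, and mapping it to the cell of $S$ of the same type defines
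$S'\to S$. This is a finite subdivision rule. By construction it turns the
complex of level $n$ into that of level $n+1$.
\end{proof}

\section{Bowen--Series maps}\label{sec:map}

So far $F$ was any set satisfying \eqref{eq:F}. If it is a ball, the tilings
started from two base points may stay out of step forever. We now choose $F$ so
that one axis can be traveled strictly faster than any other path.

The group $G$ has primitive elements of arbitrarily large translation length.
Choose one, $w$, of length $\ell$ so large that $N=\ell-3c$ is admissible in
Section~\ref{sec:nested}. After conjugating $w$, we may assume that its axis
contains a point $o'$ with $d(o,o')\le c$. Put
\[
F=\{g\in G:d(o',go')<\ell\}\cup\{w\} .
\]
Then \eqref{eq:F} holds. Let $w^+$ and $w^-$ be the attracting and repelling
fixed points of $w$. The stabilizer of $w^+$ in $G$ is $\langle w\rangle$.

\begin{lemma}\label{lem:reset}
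There are neighborhoods $W^\pm$ of $w^\pm$ in $\HH\cup S^2$ such that
\[
|u^{-1}v|_F=|u^{-1}|_F+|v|_F
\quad\text{for all $u\in G\cap W^-$ and $v\in G\cap W^+$.}
\]
Moreover, $|w^j|_F=j$ for $j\ge0$.
\end{lemma}

\begin{proof}
Put $\beta(g)=\log\rho_{go'}(w^+)$, and call $\beta(gf)-\beta(g)$ the
\emph{gain} of the step from $g$ to $gf$, where $f\in F$. By \eqref{eq:poisson}
the gain is at most $\ell$. Equality holds only if $f=w$ and the segment
$[go',gwo']$ points to $w^+$. This means that $gw^+=w^+$, that is,
$g\in\langle w\rangle$. In particular $|w^j|_F=j$.

Let $M$ be a large integer. Below, ``bounded'' means bounded independently of
$M$. If $W^\pm$ are small enough, then $[u,v]$ passes within a bounded distance
of $w^{-M}$ and of $w^M$. Take an optimal chain from $u$ to $v$. It contains a
point at bounded distance from $w^M$. Applying the Morse lemma to the part
before this point, we find an earlier point at bounded distance from $w^{-M}$.

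Consider the subchain between these two points. It is optimal, so it stays at
bounded distance from the axis of $w$, and it has at most $2M+O(1)$ steps. Its
total gain is at least $2M\ell-O(1)$.

Gains are invariant under left multiplication by $w$, and modulo
$\langle w\rangle$ only finitely many steps start at bounded distance from the
axis. So there is $\lambda>0$, independent of $M$, such that each step of the
subchain that starts outside $\langle w\rangle$ gains at most $\ell-\lambda$.
The number of such steps is therefore bounded.

It follows that the subchain visits $\langle w\rangle$ within a bounded number
of steps of each of its ends. For large $M$ it thus passes through $w^i$ and
later through $w^j$, with $i<0<j$. Replace the part between them by
$w^i,w^{i+1},\dots,w^j$. This gives an optimal chain from $u$ to $v$ that passes
through $1$.
\end{proof}

\begin{corollary*}
\end{corollary*}
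\begin{lemma}\label{lem:standard}
There is a tile $Y$, of some level $n_1$, such that for every $u\in G\cap W^-$
the set $u^{-1}Y$ is a tile of level $n_1+|u^{-1}|_F$, and $u$ is an equivalence
from it to $Y$.
\end{lemma}

\begin{proof}
Put $k=|u^{-1}|_F$. By Lemma~\ref{lem:reset}, the fronts $F^n$ and $uF^{n+k}$
have the same intersection with $W^+$. Let $x_n\in F^n$ be closest to $w^+$.
Since $\rho_{x_n}(w^+)\to\infty$, we have $x_n\to w^+$. So
$x_{n_1}\BB_{r_*}\subset W^+$ for some $n_1\ge n_*$. Let $Y$ be an $n_1$-tile
containing $w^+$, and apply Proposition~\ref{prop:types} with $g=u^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:map}]
Call a type \emph{standard} if it is the type of $Y$ or of a tile of higher
level contained in $Y$. Taking $u=w^{-j}$ in Lemma~\ref{lem:standard}, we see
that each standard type occurs at every sufficiently large level. So there is a
level $n_0$ for which we can choose a representative tile for every type, of
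level at most $n_0$, and of level exactly $n_0$ if the type is standard.

For a tile $X$, let $g_X$ be the unique equivalence from $X$ to the
representative of its type. Put $m=n_0+1$, and let $A=g_X$ on the interior of
each $m$-tile $X$. A representative is a union of closed faces of $\G_m$, which
gives (1).

Suppose that $A^i$ is defined at $\xi$. We claim that near $\xi$ it equals
$g_{X_i}$, for a tile $X_i$ that contains $\xi$ in its interior. Let $X_1$ be
the $m$-tile containing $\xi$. Given $X_i$, let $X'$ be the $m$-tile containing
$A^i(\xi)$. It lies in the representative $g_{X_i}(X_i)$. So
$X_{i+1}=g_{X_i}^{-1}(X')$ is a tile, and $g_{X_{i+1}}=g_{X'}g_{X_i}$ by
uniqueness. This proves the claim. It also shows that
\begin{equation}\label{eq:levels}
\parbox{0.85\textwidth}{the level of $X_{i+1}$ exceeds that of $X_i$, and does
so by exactly one if $X_i$ has standard type.}
\end{equation}

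Let $X$ be an $n$-tile, and let $x$ be as in \eqref{eq:list}. By \eqref{eq:list}
and \eqref{eq:rigid}, the elements $g_Xx$ form a finite set. So $|g_X'|$ is
comparable to $|(x^{-1})'|=\rho_x/\rho_o$. By Lemmas~\ref{lem:closest}
and~\ref{lem:shrink}, we have on $X$
\[
\rho_x\ge e^{-R}\rho_{F^n}\ge e^{-R}2^{n-1}\rho_o .
\]
Since $X_i$ has level at least $i$, this gives (2).

For (3), let $\La_0$ be the set of Myrberg points, and let $\xi\in\La_0$ and
$g\in G$. As $Y$ is not the closure of a hole, its interior contains a point
$\zeta\in\La$, which we may take different from $w^-$. Choose $u_j\in G$ with
$u_jo\to w^-$ and $u_j\xi\to\zeta$. Then also $u_jg^{-1}o\to w^-$. By
Lemma~\ref{lem:standard}, for large $j$ the sets
\[
Y_j=u_j^{-1}Y\quad\text{and}\quad Y_j'=gu_j^{-1}Y
\]
are tiles, equivalent to $Y$ by $u_j$ and $u_jg^{-1}$ respectively. Their levels
tend to infinity, and they contain $\xi$ and $g\xi$, respectively, in their
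interiors.

Since the graphs increase, $\xi$ lies on none of them. As $\La_0$ is
$G$-invariant, all iterates of $A$ are defined on $\La_0$. Moreover, all tiles
of large level that contain $\xi$ have standard type. By \eqref{eq:levels}, each
tile of large level that contains $\xi$ is therefore one of the $X_i$, and the
same holds for $g\xi$. So for large $j$ the point $g_{Y_j}(\xi)$ lies on the
forward $A$-orbit of $\xi$, and $g_{Y_j'}(g\xi)$ lies on that of $g\xi$. But
\[
g_{Y_j}(\xi)=g_Yu_j(\xi)=g_Yu_jg^{-1}(g\xi)=g_{Y_j'}(g\xi).
\]
Hence the two forward orbits meet. The converse is clear, because $A$ is
piecewise given by elements of $G$.
\end{proof}

\end{document}
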